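\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathcal{C}}
\def\H{\mathcal{H}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\p{\mathbf{p}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Interlacing on the whole Markov tree]{Cycle integrals of modular functions and interlacing on the whole Markov tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The values of a modular function at the Markov quadratics are known to interlace eventually along each branch of the Markov tree. We describe their behaviour on the tree as a whole. For every modular function of degree $d\geq1$, the real and imaginary parts of the values, ordered by slope, are piecewise strictly monotone with $O(d)$ turning points. Hence interlacing holds outside $O(d)$ paths, and each value is taken $O(d)$ times. These bounds have the optimal order. We also show that interlacing can fail at infinitely many vertices, and that the point from which a branch interlaces cannot in general be bounded independently of the branch.
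\end{abstract}

\maketitle

\section{Introduction}

The irrational numbers that are hardest to approximate by rationals were classified by Markov. If $\liminf_{q\to\infty}q\|qx\|>1/3$, then $x$ is $\mathrm{PGL}(2,\Z)$-equivalent to one of the \emph{Markov quadratics}, which are attached to the positive integer solutions of
\[
x^2+y^2+z^2=3xyz
\]
(see \cite{Aigner}). They are indexed by the rational numbers in $[0,1]$, called \emph{slopes}, as follows.

Two reduced fractions $r=p/q$ and $s=p'/q'$ are \emph{neighbours} if $|p'q-pq'|=1$, and their mediant is $r\oplus s=(p+p')/(q+q')$. Each rational $t\in(0,1)$ is the mediant of a unique pair of neighbours $r<s$ in $[0,1]$, its \emph{parents}. Joining $t$ to $r\oplus t$ and $t\oplus s$ gives a binary tree with root $1/2$. Define words by
\[
\p_0=(1,1),\qquad \p_1=(2,2),\qquad \p_{r\oplus s}=\p_s\p_r\quad(r<s).
\]
The Markov quadratic of slope $t$ is the periodic continued fraction $w_t=[\overline{\p_t}]$, and the tree labelled by these numbers is the \emph{Markov tree}. A \emph{branch} is a path without zigzags. Its slopes $t_1,t_2,\ldots$ satisfy $t_{n+1}=t_n\oplus t_0$, where $t_0$ is a parent of $t_1$.

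Let $\Gamma=\mathrm{PSL}(2,\Z)$. A \emph{modular function of degree $d$} is a polynomial of degree $d$ in Klein's invariant $j$, with complex coefficients. Its value and its normalized value at a real quadratic irrationality $w$ are
\[
f(w)=\int_{C_w}f(z)\,ds,\qquad f^{nor}(w)=\frac{f(w)}{\mathrm{length}(C_w)},
\]
where $C_w\subset\Gamma\backslash\H$ is the closed geodesic attached to $w$ \cite{DIT,Kaneko}. Kaneko \cite[Observation (vi)]{Kaneko} found numerically that the real and imaginary parts of $j^{nor}$ at a vertex lie between those at its parents, except for the imaginary part at the root. We say that the vertex $t$ \emph{interlaces for $f$} if $\Re f^{nor}(w_t)$ lies strictly between the corresponding numbers at its parents. Imaginary parts need no separate treatment, since $\Im f^{nor}=\Re(-if)^{nor}$.

Bengoechea and Imamo\u{g}lu \cite[Theorems 1.1 and 1.2]{BI19} proved two results for an arbitrary modular function $f$ and a fixed branch $B$. The values $f^{nor}(w_{t_n})$ converge to $f^{nor}(w_{t_0})$, and there is a threshold $N_{f,B}$ such that for $n\geq N_{f,B}$ the real and imaginary parts at $t_{n+1}$ lie between those at $t_0$ and $t_n$. Murakami \cite{Mur1,Mur2} obtained further continuity properties, and bounds for the values were given in \cite{BI20,Ben}. For $f$ non-negative on the arc $\{e^{i\theta}:\pi/3\leq\theta\leq2\pi/3\}$, Bengoechea, Herrero and Imamo\u{g}lu \cite{BHI1} proved that the real parts are convex in the slope when normalized by word length. Under an additional monotonicity hypothesis they showed that $\Re f^{nor}(w_t)$ is smallest at $t=0$ and largest at $t=1$ \cite{BHI2}.

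Every vertex is among the first two of some branch, so the result of \cite{BI19} does not limit how often interlacing fails. The goal of this paper is to give the optimal limit, with no hypothesis on $f$. We start from a uniform version of the convergence property.

\begin{theorem}\label{convergence}
For every modular function $f$, the map $t\mapsto f^{nor}(w_t)$ extends to a Lipschitz function on $[0,1]$. In particular the values converge along every infinite downward path of the tree.
\end{theorem}

Let $u_f$ be the real part of this extension. A \emph{turning point} is a point of $(0,1)$ at which $u_f$ has a local extremum, strict or not. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every modular function $f$ of degree $d\geq1$, the function $u_f$ has at most $Cd$ turning points. It is strictly monotone on each of the intervals into which they divide $[0,1]$.
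\end{theorem}

\begin{coro}\label{interlace}
Let $f$ be a modular function of degree $d\geq1$.
\begin{enumerate}[(i)]
\item There are at most $Cd$ downward paths from the root such that every vertex outside them interlaces for $f$. Thus at most $Cd$ vertices on each level fail to interlace.
\item On every branch, all but finitely many vertices interlace for $f$.
\item Each real number equals $\Re f^{nor}(w_t)$ for at most $Cd+1$ slopes $t$.
\end{enumerate}
\end{coro}

Part (ii) is the interlacing theorem of \cite{BI19}, with strict inequalities. By (iii), a modular function is determined up to an imaginary constant by the real parts of its values at any infinite set of Markov quadratics.

One might hope that only finitely many vertices fail, or at least that $N_{f,B}$ can be chosen independently of $B$. Our last theorem shows that both statements are false, and that the bounds above have the right order.

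\begin{theorem}\label{optimal}
\begin{enumerate}[(i)]
\item Given $2d-1$ vertices on one level, there is a non-constant $f$ of degree at most $d$ for which none of them interlaces and $u_f$ has at least $2d-1$ turning points. Given $2d$ slopes, there is a non-constant $f$ of degree at most $d$ for which $u_f$ takes the same value at all of them.
\item Let $f_1,f_2$ be modular functions that are linearly independent over $\R$ modulo constants, for instance $j$ and $j^2$. For all $\theta$ in a residual subset of $(0,1)$ there is $\lambda\in\R$ such that $\theta$ is a turning point for $f=f_2-\lambda f_1$.
\item If $u_f$ has an irrational turning point $\theta$ and $f$ is non-constant, then interlacing fails at infinitely many vertices, even if equalities are allowed. If moreover $\theta$ has unbounded partial quotients, then $\sup_BN_{f,B}=\infty$.
\end{enumerate}
\end{theorem}

We do not compute $C$, and we do not locate the turning points of any particular function. So Theorem~\ref{main} does not by itself give Kaneko's exact prediction for $j$.

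Section 2 contains the preliminaries, and Section 3 describes the Markov tree by means of involutions and of the gaps of a Cantor set. In Section 4 we prove Theorem~\ref{convergence} and show that the second derivative of $p/q\mapsto f(w_{p/q})/q$ is a sum of point masses, each an integral over a gap. In Section 5 we glue the integrands into one piecewise holomorphic function and bound its zeros by an inequality of Jensen type. This gives Theorem~\ref{main}. Section 6 proves Theorem~\ref{optimal}.

\section{Preliminaries}

All constants implied by $\ll$ and $O(\cdot)$ are absolute. We write $T(z)=z+1$, and $q_t$ for the denominator of $t$.

\subsection{Cycle integrals}

Let $E$ be the set of $x\in\R$ with $|x-p/q|\geq1/(4q^2)$ for all fractions $p/q$. It is closed and invariant under $x\mapsto\pm x+1$, and it contains every irrational number whose partial quotients are $1$ or $2$. Put
\[
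\Omega=\{z\in\H:\ \mathrm{dist}(\Re z,E)\leq\Im z\leq12\},\qquad \|f\|=\sup_\Omega|f|.
\]
If $z\in\Omega$, and $x\in E$ is nearest to $\Re z$, then $|x-p/q|\leq3|z-p/q|$. So for $\gamma\in\Gamma$ with $\gamma^{-1}\infty=p/q$ we have
\[
\Im\gamma z=\frac{\Im z}{q^2|z-p/q|^2}\leq\frac1{q^2|z-p/q|}\leq12.
\]
Hence $j$ is bounded on $\Omega$, and $\|f\|<\infty$. The set $\Omega$ contains the strip $1\leq\Im z\leq12$, the vertical segments of height $12$ above the points of $E$, and the geodesics of diameter at most $24$ with both ends in $E$.

For $z,z'\in\H\cup E$, and real $x,y$ different from $z,z'$, define
\[
\br{z,z';x,y}=\int_z^{z'}f(\zeta)\Big(\frac1{\zeta-x}-\frac1{\zeta-y}\Big)d\zeta,
\]
the path being the geodesic. Since $f$ is bounded on $\Omega$, the integral converges and Cauchy's theorem applies also at real endpoints. So the bracket is antisymmetric and additive in each of the pairs $(z,z')$ and $(x,y)$. It does not change when an element of $\Gamma$ is applied to all four points. On the geodesic oriented from $x$ to $y$, the integrand is $f\,ds$.

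\subsection{Some function theory}

We use three standard facts.

\begin{enumerate}[(I)]
\item \emph{Two-constants theorem} \cite[\S4.3]{Ransford}. Let $U$ be a domain in the Riemann sphere and let $\Sigma,K\subset U$ be compact, with $\Sigma$ containing a segment. There is $\vartheta=\vartheta(U,\Sigma,K)\in(0,1)$ such that $\max_K|g|\leq(\max_\Sigma|g|)^\vartheta(\sup_U|g|)^{1-\vartheta}$ for all bounded holomorphic $g$ on $U$.

\item \emph{Growth of polynomials.} For each closed disc $K\subset\H$ there is $C_K$ such that $\|f\|\leq C_K^d\max_K|f|$ for all $f$ of degree $d$. This is Bernstein's lemma \cite[\S5.5]{Ransford}, since $j(K)$ contains a disc and $j(\Omega)$ is bounded.

\item \emph{Cauchy integrals} \cite[Chapters II and III]{Garnett}. Let $V$ be a vertical line, $k\in L^2(V)$, and $U(y)=\int_Vk(\zeta)(y-\zeta)^{-1}|d\zeta|$. If $V'\neq V$ is a vertical line, or a circle lying in one of the closed half-planes bounded by $V$, then $\|U\|_{L^2(V')}\ll\|k\|_{L^2(V)}$. Indeed, $U$ lies in the Hardy space $H^2$ of each half-plane, and arc length on $V'$ is a Carleson measure with an absolute constant.
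\end{enumerate}

\section{Markov tree}

The geometry in this section is classical. The matrices are those of Cohn \cite{Cohn}, and the gaps are those of McShane's identity \cite{McShane}; see \cite{SS} for the involutions and \cite{Springborn} for the intervals. We include proofs of the formulas that we need.

\subsection{Markov's quadratics}

Define elements of $\Gamma$ by
\[
M_0=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad M_1=\begin{pmatrix}5&2\\2&1\end{pmatrix},\qquad M_{r\oplus s}=M_sM_r\quad(r<s).
\]
Then $M_t$ is the matrix of the period $\p_t$. It generates the stabilizer of $w_t$, which is its attracting fixed point. Let $m_t>0$ be its lower left entry, and put $\mu_t=M_t\infty$ and $\sigma_t=M_tT^{-3}$.

\begin{lemma}\label{involutions}
Each $\sigma_t$ is the involution $z\mapsto\mu_t-m_t^{-2}(z-\mu_t)^{-1}$. If $r<s$ are neighbours, $t=r\oplus s$ and $\rho=\mu_s-\mu_r$, then $\mu_r<\mu_t<\mu_s$ and
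\begin{gather}
\sigma_s\sigma_t\sigma_r=T^3,\qquad\sigma_{r\oplus t}=\sigma_t\sigma_s\sigma_t,\qquad\sigma_{t\oplus s}=\sigma_t\sigma_r\sigma_t,\label{relations}\\
\rho(3-\rho)=m_r^{-2}+m_s^{-2},\qquad m_t=(3-\rho)m_rm_s.\label{rho}
\end{gather}
\end{lemma}

\begin{proof}
The matrices $\sigma_0,\sigma_{1/2},\sigma_1$ have trace zero. By definition $\sigma_{r\oplus s}=\sigma_sT^3\sigma_r$ for all neighbours $r<s$. If $\sigma_r,\sigma_s,\sigma_t$ are involutions, this gives \eqref{relations}, so $\sigma_{r\oplus t}$ and $\sigma_{t\oplus s}$ are involutions too. The formula for $\sigma_t$ follows from its first column.

We have $\mu_0=2$ and $\mu_1=5/2$, so we may assume by induction that $0<\rho\leq1/2$. Computing $\mu_t=\sigma_t\infty=\sigma_t^{-1}\infty$ in both ways gives
\[
\mu_t=\mu_s-\frac1{m_s^2(3-\rho)}=\mu_r+\frac1{m_r^2(3-\rho)}.
\]
This proves the ordering and the first identity in \eqref{rho}. The second is read off from the product $M_sM_r$, since the bottom row of $M_s$ is $(m_s,\,3m_s-m_s\mu_s)$.
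\end{proof}

By \eqref{rho}, $(m_r,m_s,m_t)$ is a Markov triple, and
\begin{equation}\label{growth}
\tfrac52m_rm_s\leq m_t\leq3m_rm_s,\qquad m_t\geq(5/2)^{q_t-1}.
\end{equation}
Define $\delta_t\in(0,2/5)$ by $\delta_t(3-\delta_t)=m_t^{-2}$, so that $\delta_t\ll m_t^{-2}$. Put
\[
z_t=\mu_t+\frac i{m_t},\qquad x_t^\pm=\mu_t\pm\delta_t,\qquad a_t=x_t^+-3,\qquad b_t=x_t^-+3.
\]
The involution $\sigma_t$ fixes $z_t$, exchanges $x_t^+$ with $a_t$, and exchanges $x_t^-$ with $b_t$. Hence $M_t=\sigma_tT^3$ has attracting fixed point $x_t^-=w_t$ and repelling fixed point $a_t$. Likewise $\sigma_tT^{-3}$ has attracting fixed point $x_t^+$ and repelling fixed point $b_t$. The derivative at the attracting point is $\lambda_t=\delta_t/(3-\delta_t)$ in both cases. In particular
\begin{equation}\label{length}
\mathrm{length}(C_{w_t})=-\log\lambda_t=2\log\big((3-\delta_t)m_t\big)\geq q_t.
\end{equation}
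Since $-1/a_t$ has the reversed period, all of $x_t^\pm,a_t,b_t$ lie in $E$.

\subsection{The gap of a Markov quadratic}

We call $I_t=(x_t^-,x_t^+)$ the \emph{gap} of slope $t$. Put
\[
S=[x_0^+,x_1^-]=\big[\tfrac{7-\sqrt5}2,\,1+\sqrt2\,\big],\qquad\C=S\setminus\bigcup_tI_t.
\]
Every point of $S$ is within $1/50$ of $c=12/5$.

\begin{lemma}\label{gaps}
For neighbours $r<s$ we have $0<x_s^--x_r^+\leq2\delta_r\delta_s$. The closed gaps are disjoint and ordered like their slopes. The set $\C$ has measure zero and is contained in $E$.
\end{lemma}

\begin{proof}
Let $\delta=\delta_r+\delta_s$, so that $x_s^--x_r^+=\rho-\delta$. By \eqref{rho},
\[
(\rho-\delta)(3-\rho-\delta)=\rho(3-\rho)-\delta(3-\delta)=2\delta_r\delta_s.
\]
As $3-\rho-\delta>1$, the inequalities follow, and so does the ordering. The intervals $[x_r^+,x_s^-]$, for consecutive $r<s$ in the Farey sequence of order $N$, cover $\C$. There are at most $N^2$ of them, and each has length $\ll(2/5)^{2N}$ by \eqref{growth}, because $q_r+q_s>N$. So $\C$ is null, and it lies in the closure of the set of ends of gaps.
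\end{proof}

\begin{lemma}\label{half}
If $r<s$ are neighbours and $t=r\oplus s$, then
\[
f(w_s)=2\br{z_r,z_t;a_s,x_s^-},\qquad f(w_r)=2\br{z_s,z_t;b_r,x_r^+}.
\]
In each bracket the path lies on the geodesic joining the last two entries. For $v\in\{r,s\}$ and real $x,y$,
\begin{equation}\label{estimate}
|\br{z_v,z_t;x,y}|\ll\|f\|\,|x-y|\cdot
\begin{cases}m_t&\text{always},\\ 1/m_v&\text{if }x,y\notin(1,4).\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{relations}, $M_s=\sigma_t\sigma_r$. So the axis of $M_s$ passes through $z_r$ and then $z_t$, and a period consists of the segment between these points together with its image under $\sigma_t$. This gives the first formula. The second follows in the same way from $T^3M_r^{-1}T^{-3}=\sigma_rT^{-3}=\sigma_t\sigma_s$.

Both paths lie in $\Omega$ and in the strip $2\leq\Re\zeta\leq5/2$. Each stays within horizontal distance $1/2$ of an end of a semicircle of radius greater than $1$. So $\Im\zeta$ decreases from $1/m_v$ to $1/m_t$ along it, and $|d\zeta|\ll|d\Im\zeta|$. The integrand is at most $\|f\||x-y|(\Im\zeta)^{-2}$ in general, and at most $\|f\||x-y|$ in the second case.
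\end{proof}

\section{Convergence property}

Put $F_f(t)=f(w_t)/q_t$, and let $L$ be this function for $f=1$. Then $f^{nor}(w_t)=F_f(t)/L(t)$, and $L\geq1$ by \eqref{length}. The function $L$ is a section of the convex stable norm of McShane and Rivin \cite{MR}. The next theorem describes $F_f$ for all $f$. We write $\nu_t$ for the unit mass at $t$.

\begin{theorem}\label{structure}
The function $F_f$ extends to a Lipschitz function on $[0,1]$. Its second derivative on $(0,1)$ is the finite measure
\begin{equation}\label{second}
F_f''=\sum_{t\in\Q\cap(0,1)}q_tJ_t(f)\,\nu_t,\qquad J_t(f)=2\br{a_t,b_t;x_t^-,x_t^+}.
\end{equation}
\end{theorem}

For $f=1$ we find $J_t(1)=-2\log\big(1-4/(9m_t^2)\big)>0$, the quantity that occurs in the identity of Hines \cite{Hines}.

\begin{proof}
For neighbours $r<s$ let $\Delta(r,s)=f(w_r)+f(w_s)-f(w_{r\oplus s})$.

\medskip\noindent\textbf{Bound for $\Delta(r,s)$.}
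Let $t=r\oplus s$ and $t'=r\oplus t$. Lemma~\ref{half}, for the pairs $(r,s)$ and $(r,t)$, gives
\[
\tfrac12\Delta(r,s)=\br{z_r,z_t;a_s,x_s^-}+\br{z_t,z_{t'};b_r,x_r^+}-\br{z_r,z_{t'};a_t,x_t^-}.
\]
Splitting the last path at $z_t$, we obtain
\[
\tfrac12\Delta(r,s)=\br{z_r,z_t;a_s,a_t}+\br{z_r,z_t;x_t^-,x_s^-}+\br{z_t,z_{t'};b_r,a_t}+\br{z_t,z_{t'};x_t^-,x_r^+}.
\]
By Lemma~\ref{gaps} we have $|a_s-a_t|\ll m_s^{-2}$, $|x_s^--x_t^-|\ll m_t^{-2}$ and $|x_t^--x_r^+|\ll(m_rm_t)^{-2}$. Hence \eqref{estimate} and \eqref{growth} give
\begin{equation}\label{defect}
|\Delta(r,s)|\ll\|f\|\Big(\frac1{m_s^2m_r}+\frac1{m_t}+\frac1{m_t}+\frac{m_{t'}}{(m_rm_t)^2}\Big)\ll\frac{\|f\|}{m_t}.
\end{equation}

\medskip\noindent\textbf{The extension of $F_f$.}
Let $\tau_t$ be the tent function supported on $[r,s]$ with peak $\tau_t(t)=1/q_t$. Its derivatives are $q_r$ and $-q_s$, so $\tau_t''=q_r\nu_r-q_t\nu_t+q_s\nu_s$. Interpolating linearly, one level of the tree at a time, we get
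\[
F_f(x)=(1-x)F_f(0)+xF_f(1)-\sum_{t=r\oplus s}\Delta(r,s)\tau_t(x)
\]
for all rational $x$. Now $\sum_tq_t/m_t<\infty$ by \eqref{growth}. So by \eqref{defect} the series converges in the Lipschitz norm, and its second derivative converges in total variation to a measure carried by the rationals.

Fix $t$, with parents $r_0<s_0$, and put $r_{n+1}=r_n\oplus t$ and $s_{n+1}=t\oplus s_n$. These are all the neighbours of $t$. So the mass at $t$ is $q_tJ$, where
\begin{align*}
J&=\Delta(r_0,s_0)-\sum_{n\geq0}\big(\Delta(r_n,t)+\Delta(t,s_n)\big)\\
&=\lim_{n\to\infty}\big(f(w_{r_n})+f(w_{s_n})-(2n+1)f(w_t)\big).
\end{align*}

\medskip\noindent\textbf{Evaluation of $J$.}
We omit the index $t$ from $a_t,b_t,x_t^\pm$. By Lemma~\ref{half} for the pairs $(r_k,t)$,
\[
(n+1)f(w_t)=2\br{z_{r_0},z_{r_{n+1}};a,x^-},\qquad f(w_{r_n})=2\br{z_t,z_{r_{n+1}};b_{r_n},x_{r_n}^+}.
\]
Therefore $\frac12\big(f(w_{r_n})-(n+1)f(w_t)\big)$ equals
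\[
\br{z_t,z_{r_{n+1}};b_{r_n},a}+\br{z_t,z_{r_{n+1}};x^-,x_{r_n}^+}-\br{z_{r_0},z_t;a,x^-}.
\]
The middle term is $\ll\|f\|\delta_t\delta_{r_n}m_{r_{n+1}}$, which tends to $0$. Also $b_{r_n}\to b$, and $z_{r_{n+1}}\to x^-$ along the axis of $M_t$, which lies in $\Omega$. So the limit is
\[
\br{z_t,x^-;b,a}-\br{z_{r_0},z_t;a,x^-}.
\]
In the same way, $\frac12\big(f(w_{s_n})-(n+1)f(w_t)\big)$ tends to
\[
\br{z_t,x^+;a,b}-\br{z_{s_0},z_t;b,x^+}.
\]
By \eqref{relations}, $\sigma_tz_{s_0}=z_{r_1}$, and so $\br{z_{s_0},z_t;b,x^+}=\br{z_t,z_{r_1};a,x^-}$. Thus the two subtracted brackets add up to $\br{z_{r_0},z_{r_1};a,x^-}=\frac12f(w_t)$. We conclude that $J=2\br{x^-,x^+;a,b}$. Applying $\sigma_t$ turns this into $2\br{a,b;x^-,x^+}$.
\end{proof}

Since $L\geq1$, the quotient $F_f/L$ is Lipschitz, which proves Theorem~\ref{convergence}. By \eqref{second}, $u_f$ is differentiable at every irrational point, and $u_f'$ is continuous on the set of irrational points.

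\section{Interlacing property}

Throughout this section $f$ has degree $d\geq1$. Adding a constant to $f$ does not affect Theorem~\ref{main}, so we assume that $f(c+9i)=0$. We shall show that
\[
h(t)=\frac{\Re J_t(f)}{J_t(1)}\qquad(t\in\Q\cap(0,1))
\]
is piecewise monotone with $O(d)$ pieces, and then pass from $h$ to $u_f$.

\subsection{Crossing a gap}

Let $D$ be the disc $|y-c|<2$. For $a,b\in E$ within $1/50$ of $c-3$ and $c+3$ respectively, and $y\in D$, define
\begin{equation}\label{G}
G_{a,b}(y)=-\int_a^b\frac{f(\zeta)}{(\zeta-y)^2}\,d\zeta,\qquad H_{a,b}(y)=\frac{b-a}{(y-a)(b-y)},
\end{equation}
integrating along the semicircle. Note that $H_{a,b}$ is $G_{a,b}$ for the function $1$. Put
\[
g_{a,b}(y)=\tfrac12\Big(G_{a,b}(y)+\overline{G_{a,b}(\bar y)}\Big),\qquad R_{a,b}=\frac{g_{a,b}}{H_{a,b}},\qquad\phi_{a,b}=R_{a,b}'.
\]
These functions are holomorphic in $D$ and real on the real axis. For a slope $t\in(0,1)$, the index $t$ stands for the pair $(a_t,b_t)$. For $x\in\C$, the index $x$ stands for the pair $(x-3,x+3)$. By \eqref{second},
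\begin{equation}\label{average}
J_t(f)=2\int_{I_t}G_t(x)\,dx,\qquad h(t)=\frac{\int_{I_t}R_t(x)H_t(x)\,dx}{\int_{I_t}H_t(x)\,dx}.
\end{equation}

\begin{lemma}\label{crossing}
\begin{enumerate}[(i)]
\item On $D$, the functions $R_{a,b},\phi_{a,b},\phi_{a,b}'$ are $O(\|f\|)$. Replacing $(a,b)$ by $(a',b')$ changes each of them by $O\big(\|f\|(|a-a'|+|b-b'|)\big)$.
\item Let $e=x_t^\pm$ be an end of $I_t$, and let $A=A_e=\sigma_tT^{\mp3}$. Then
\begin{equation}\label{recursion}
R_e=R_t+\beta\,(R_t-R_t\circ A)\quad\text{on }D,
\end{equation}
where $\beta=H_t/H_e-1$ satisfies $|\beta|,|\beta'|\ll\delta_t$. In particular $R_e(e)=R_t(e)$ and $\phi_e(e)=(1+\lambda_t)\phi_t(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $G_{a,b}-G_{a',b'}$ consists of integrals over the semicircles on $[a,a']$ and $[b,b']$. All the paths lie in $\Omega$, at distance $\gg1$ from the disc $|y-c|<5/2$, on which $|H_{a,b}|\gg1$. So (i) follows from Cauchy's estimates. The bounds for $\beta$ follow in the same way.

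For (ii), note that $A(D)\subset D$. If $e=x_t^+$, then $G_e-G_t$ is the integral in \eqref{G} taken from $b_t$ to $x_t^++3$. If $e=x_t^-$, it is taken from $x_t^--3$ to $a_t$. In both cases $A$ maps this path to the geodesic from $b_t$ to $a_t$. Since $f\circ A=f$ and $(A\zeta-Ay)^2=A'(\zeta)A'(y)(\zeta-y)^2$, we get
\[
G_e=G_t-A'\cdot G_t\circ A.
\]
The same identity holds for $H$, and it holds for $g$ because $A$ is real. Dividing gives \eqref{recursion} with $\beta=A'\cdot(H_t\circ A)/H_e=H_t/H_e-1$. Finally, $Ae=e$ and $A'(e)=\lambda_t$, so $\beta(e)=\lambda_t/(1-\lambda_t)$. The last two identities follow.
\end{proof}

Define real functions $R$ and $P$ on $S$ by
\[
\big(R(x),P(x)\big)=\begin{cases}\big(R_t(x),\,(1+\lambda_t)\phi_t(x)\big)&\text{if }x\in I_t,\\ \big(R_x(x),\,\phi_x(x)\big)&\text{if }x\in\C.\end{cases}
\]
By Lemma~\ref{crossing}, they are Lipschitz with constant $O(\|f\|)$ on $\C$ and on each closed gap, and hence on $S$. On the gaps, which have full measure, $R'$ has the sign of $P$. So $R$ is strictly monotone on every interval free of zeros of $P$. Our task is to count these zeros.

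\subsection{A lower bound}

For an end $e$ of a gap, let $\Sigma_e=\{e+i\eta:|\eta|\leq1/16\}$.

\begin{lemma}\label{lower}
There is an absolute constant $C_1$ such that $\|\phi_t\|_{L^2(\Sigma_e)}\geq C_1^{-d}\|f\|$ whenever $0<t<1$ and $e$ is an end of $I_t$.
\end{lemma}

\begin{proof}
We may assume that $\|f\|=1$. Put $\varepsilon=\|\phi_t\|_{L^2(\Sigma_e)}$. The number $R_t(e)$ is real and $O(1)$. In this proof we form the functions $G=G_t$ and $g=g_t$ with $f-R_t(e)$ in place of $f$. Then $g=(R_t-R_t(e))H_t\ll\varepsilon$ on $\Sigma_e$.

Formula \eqref{G} defines $G(y)$ for every $y$ off the semicircle. Let $\widehat G$ be the same integral taken along the polygon $a_t\to a_t+12i\to b_t+12i\to b_t$, which lies in $\Omega$. The function $\widehat g(y)=\frac12(\widehat G(y)+\overline{\widehat G(\bar y)})$ is holomorphic and $O(1)$ on the rectangle $|\Re y-e|<2$, $|\Im y|<11$, and it equals $g$ on $\Sigma_e$. By (I),
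\[
|\widehat g|\ll\varepsilon^{\vartheta}\quad\text{on}\quad K=\{|\Re y-e|\leq1,\ 8\leq\Im y\leq10\},
\]
with $\vartheta>0$ absolute. For $y\in K$, the residue theorem gives $\widehat G(y)=G(y)+2\pi if'(y)$ and $\widehat G(\bar y)=G(\bar y)$. Thus
\begin{equation}\label{residue}
2\widehat g(y)=2\pi if'(y)+Q(y),\qquad Q(y)=G(y)+\overline{G(\bar y)}.
\end{equation}
The function $Q$ is holomorphic and $O(|y-e|^{-2})$ for $|y-e|>5$.

Since $f'$ has period $1$, \eqref{residue} shows that $(y-e)^2(Q(y+1)-Q(y))$ is $O(\varepsilon^\vartheta)$ on the left half of $K$. This function is holomorphic and $O(1)$ on $\{|y-e|>6\}\cup\{\infty\}$. By (I) again, it is $O(\varepsilon^{\vartheta'})$ for $|y-e|\geq8$, with an absolute $\vartheta'\in(0,\vartheta)$. Therefore
\[
Q(y)=\sum_{k\geq0}\big(Q(y+k)-Q(y+k+1)\big)\ll\varepsilon^{\vartheta'}\qquad(y\in K).
\]
Now \eqref{residue} gives $|f'|\ll\varepsilon^{\vartheta'}$ on $K$, and so $|f|\ll\varepsilon^{\vartheta'}$ on $K$, because $f(c+9i)=0$. The lemma follows from (II), applied to the disc $|y-c-9i|\leq1/2$.
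\end{proof}

\subsection{Counting zeros}

The next result is the main step. Without the jumps \eqref{recursion}, it would be the usual bound for the number of zeros of a holomorphic function in terms of its growth. The point is that the jumps remain small after we divide out the zeros, however many there are.

\begin{theorem}\label{zeros}
There is an absolute constant $\kappa>0$ with the following property. If $r<s$ are neighbours and $W=[x_r^+,x_s^-]$ has length at most $\kappa$, then $P$ has $O(d)$ zeros in $W$.
\end{theorem}

\begin{proof}
Write $W=[x',x'']$. Let $y_1,\ldots,y_n$ be distinct zeros of $P$ in $W$, and put $\omega(y)=\prod_i(y-y_i)$. Below, $e$ runs over the ends of the gaps contained in $W$, and $t$ is the slope of the gap with end $e$. Thus $\sum_e\delta_t=|W|$.

Define $\Phi$ on $D$ as follows, where $x=\Re y$:
\[
\Phi(y)=\begin{cases}\phi_t(y)&\text{if }x\in I_t\subset W,\\ \phi_x(y)&\text{if }x\in\C\cap W,\\ \phi_{x'}(y)&\text{if }x<x',\\ \phi_{x''}(y)&\text{if }x>x''.\end{cases}
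\]
The map $x\mapsto\phi_x(y)$ is Lipschitz on the null set $\C$. So its increment between two points of $\C$ is the sum of its increments across the gaps between them. Hence, for $\Re y\notin\C$,
\begin{equation}\label{jumps}
\Phi(y)=\phi_{x'}(y)+\sum_{e<\Re y}k_e(y),\qquad k_e=\pm(\phi_e-\phi_t)\ \text{ for }e=x_t^\pm.
\end{equation}
Here $\sum_e\sup_D|k_e|<\infty$ by Lemma~\ref{crossing}(i).

We have $|\Phi|\leq|P|$ on $W$, and $\Phi=P$ at $x'$ and $x''$. Since $P$ is Lipschitz, Lemma~\ref{crossing}(i) gives $|\Phi(y)|\ll\|f\||y-y_i|$ for each $i$. So $\Psi=\Phi/\omega$ is bounded on $D$. By continuity, the same bound holds for $\Psi_t=\phi_t/\omega$ on the part of $D$ where $\Re y\in\overline{I_t}$, away from the $y_i$.

Fix a smooth even function $\chi_0$ that is supported in $(-1,1)$, equals $1$ on $[-1/2,1/2]$, and is non-increasing on $[0,\infty)$. Put $\chi(y)=\chi_0(\Re y-c)\chi_0(\Im y)$. Let $V_e$ be the vertical line through $e$. Then $A_eV_e$ is the circle whose diameter joins $\mu_t$ and $e$. Apart from the point $e$ it lies in the strip $\Re y\in I_t$, and $\chi=1$ on it. Define
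\[
X=\sup_e\max\big(\|\chi\Psi_t\|_{L^2(V_e)},\ \|\Psi_t\|_{L^2(A_eV_e)}\big).
\]
This number is finite, because $\Psi$ is bounded.

\medskip\noindent\textbf{Bound for the jumps.}
We claim that
\begin{equation}\label{jumpbound}
\|\chi k_e/\omega\|_{L^2(V_e)}\ll\delta_tX.
\end{equation}
Let $e=x_t^\pm$, $A=A_e$ and $y=e+i\eta$ with $|\eta|\leq1$. With $\xi=\eta/(3-\delta_t)$, we compute
\[
Ay-e=\delta_t\,\frac{i\xi\mp\xi^2}{1+\xi^2},\qquad|A'(y)|\leq\delta_t.
\]
So for every $x\in W$,
\[
|Ay-x|^2\leq(e-x)^2+\big(2|e-x|\delta_t+\delta_t^2\big)\xi^2\leq(e-x)^2+\eta^2=|y-x|^2.
\]
Let $\gamma_y$ be the path that follows the segment $[y,e]$ and then its image under $A$, from $e$ to $Ay$. All the zeros of $\omega$ lie in $W$. The last inequality, applied to the points of $[y,e]$, therefore shows that
\begin{equation}\label{key}
|\omega(\zeta)|\leq|\omega(y)|\quad\text{and}\quad\chi(\zeta)\geq\chi(y)\qquad\text{for all }\zeta\in\gamma_y.
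\end{equation}
Differentiating \eqref{recursion} gives
\[
\pm k_e(y)=\beta(y)\big(\phi_t(y)-A'(y)\phi_t(Ay)\big)-\beta'(y)\int_{\gamma_y}\phi_t(\zeta)\,d\zeta.
\]
By \eqref{key}, it follows that
\[
\Big|\frac{\chi(y)k_e(y)}{\omega(y)}\Big|\ll\delta_t\Big(|\chi(y)\Psi_t(y)|+|A'(y)\Psi_t(Ay)|+\int_{\gamma_y}|\chi\Psi_t|\,|d\zeta|\Big).
\]
Each of the three terms in parentheses has $L^2$ norm $O(X)$ on $|\eta|\leq1$. For the first this is the definition of $X$, for the second we change variables, and for the third we use the Cauchy--Schwarz inequality. This proves \eqref{jumpbound}.

\medskip\noindent\textbf{Bound for $X$.}
By \eqref{jumps}, away from the $y_i$ the distribution $\bar\partial(\chi\Psi)$ is the sum of $\Psi\bar\partial\chi$ and of the measures $\frac12(\chi k_e/\omega)|d\zeta|$ on the lines $V_e$. Let
\[
U_0(y)=\frac1\pi\iint\frac{(\Psi\bar\partial\chi)(\zeta)}{y-\zeta}\,d\mathrm{Area}(\zeta),\qquad
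U_e(y)=\frac1{2\pi}\int_{V_e}\frac{(\chi k_e/\omega)(\zeta)}{y-\zeta}\,|d\zeta|.
\]
By (III) and \eqref{jumpbound}, $\sum_eU_e$ converges in $L^2_{loc}$ of the plane. So $\chi\Psi-U_0-\sum_eU_e$ is locally square integrable, holomorphic away from the $y_i$, and zero at infinity. Isolated singularities of a square integrable holomorphic function are removable, and hence
\begin{equation}\label{cauchy}
\chi\Psi=U_0+\sum_eU_e.
\end{equation}
In the open strip over a gap, the series converges locally uniformly. So there \eqref{cauchy} holds at every point other than the $y_i$.

On the support of $\bar\partial\chi$ we have $|y-y_i|\geq1/4$. Therefore $|U_0|\ll4^n\|f\|$ everywhere. Now take $L^2$ norms in \eqref{cauchy} on the circles $A_eV_e$, and on the segments $|\Im y|\leq1$ of vertical lines inside the strips. Let these lines tend to the edges of the strips and apply Fatou's lemma. By (III) and \eqref{jumpbound}, we obtain
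\[
X\leq C_2\big(4^n\|f\|+|W|\,X\big)
\]
with $C_2$ absolute. We choose $\kappa=1/(2C_2)$. Since $X$ is finite, it follows that $X\ll4^n\|f\|$.

\medskip\noindent\textbf{Conclusion.}
Take any $e$. On $\Sigma_e$ we have $\chi=1$ and $|y-y_i|\leq1/16+1/25<1/8$. By Lemma~\ref{lower},
\[
C_1^{-d}\|f\|\leq\|\phi_t\|_{L^2(\Sigma_e)}\leq8^{-n}X\ll2^{-n}\|f\|.
\]
Hence $n\ll d$.
\end{proof}

\subsection{Turning points}

It remains to pass from $h$ to $u_f$. Recall that $L\geq1$, and let $\Lambda$ be the Lipschitz constant of $L$.

\begin{lemma}\label{rolle}
Let $I\subset(0,1)$ be an open interval with $\Lambda|I|<1$, such that $h$ is strictly monotone on $I\cap\Q$. Then $u_f$ has at most three turning points in $I$.
\end{lemma}

\begin{proof}
Replacing $f$ by $-f$ if necessary, we may assume that $h$ is increasing. Suppose that $u_f$ has a local maximum at $\theta\in I$. The function $Z=\Re F_f-u_f(\theta)L$ vanishes at $\theta$ and has a local maximum there. By \eqref{second},
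\[
Z''=\sum_tq_tJ_t(1)\big(h(t)-u_f(\theta)\big)\nu_t.
\]
If $h(t)\geq u_f(\theta)$ for some rational $t<\theta$ in $I$, then $Z$ is strictly convex near $\theta$, which is impossible. So $Z$ is strictly concave on the part of $I$ to the left of $\theta$, and its left derivative at $\theta$ is non-negative. At every irrational $x<\theta$ in $I$ we therefore have $Z'(x)>0$ and $|Z(x)|\leq|I|Z'(x)$. Consequently
\[
L^2u_f'=Z'L-ZL'\geq Z'(1-\Lambda|I|)>0.
\]
Thus $u_f$ increases strictly on $I$ up to $\theta$. It follows that $u_f$ has at most one local maximum in $I$. Between two local minima of a continuous function there is a local maximum, so there are at most two local minima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{gaps}, there is an absolute $N$ such that any consecutive $r<s$ in the Farey sequence of order $N$ satisfy $x_s^--x_r^+\leq\kappa$ and $\Lambda(s-r)<1$. It suffices to count the turning points in one such interval $(r,s)$.

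Let $\pi(x)=\sup\{t:x_t^-\leq x\}$. This function is non-decreasing and equals $t$ on $\overline{I_t}$. By Theorem~\ref{zeros}, $P$ has $O(d)$ zeros in $[x_r^+,x_s^-]$. Their images under $\pi$ cut $(r,s)$ into $O(d)$ open intervals $I$. For each $I$, the convex hull of the gaps with slopes in $I$ contains no zero of $P$, so $R$ is strictly monotone on it. By \eqref{average}, $h(t)$ is an average of $R$ over $I_t$ with a positive weight. Hence $h$ is strictly monotone on $I\cap\Q$, and Lemma~\ref{rolle} applies.

This gives $O(d)$ turning points in all. A continuous function with no local extremum in the interior of an interval is strictly monotone on that interval, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{interlace}]
A vertex with parents $r<s$ interlaces unless $(r,s)$ contains a turning point. The vertices whose interval $(r,s)$ contains a given point form a downward path from the root. This proves (i). On a branch, the parents of $t_{n+1}$ are $t_0$ and $t_n$, and $t_n\to t_0$. So the open interval between them eventually contains no turning point, which proves (ii). Part (iii) holds because $u_f$ is injective on each interval of monotonicity.
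\end{proof}

\section{Optimality}

We finish with the proof of Theorem~\ref{optimal}.

\begin{proof}[Proof of (i)]
The polynomials in $j$ of degree at most $d$ without constant term form a real vector space of dimension $2d$, and $u_f$ depends $\R$-linearly on $f$. Let $r_i<s_i$ be the parents of the given vertices. The $2d-1$ equations $u_f(r_i)=u_f(s_i)$ have a non-zero solution $f$. For this $f$, none of the vertices interlaces, and each of the disjoint intervals $(r_i,s_i)$ contains a turning point. Equality at $2d$ given slopes also amounts to $2d-1$ linear equations.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $u_i=u_{f_i}$, and let $\Theta$ be the set of irrational $\theta\in(0,1)$ with $u_1'(\theta)\neq0$. It is open in the irrationals, and it is dense because $u_1$ is not constant on any interval. The function $\lambda=u_2'/u_1'$ is continuous on $\Theta$.

Suppose that $\theta\in\Theta$ is not a turning point for $f_2-\lambda(\theta)f_1$. By Theorem~\ref{main}, $u_2-\lambda(\theta)u_1$ is then monotone near $\theta$. Since $u_1'$ has constant sign near $\theta$, the function $\lambda$ has a local extremum at $\theta$, possibly not strict. Each local extreme value of $\lambda$ is its maximum or minimum on some interval with rational ends, so there are only countably many such values.

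For each $\lambda_0\in\R$, the set $\{\lambda=\lambda_0\}$ is nowhere dense. Otherwise $u_2-\lambda_0u_1$ would be constant on an interval, contrary to Theorem~\ref{main}. Hence the points $\theta$ in question form a meagre set.
\end{proof}

\begin{proof}[Proof of (iii)]
Replacing $f$ by $-f$ if necessary, we may assume by Theorem~\ref{main} that, in a neighbourhood of $\theta$, the function $u_f$ increases strictly up to $\theta$ and decreases strictly after it.

Let $(r_n,s_n)$ be the nested intervals of parents that contain $\theta$. The numbers $\max(u_f(r_n),u_f(s_n))$ tend to $u_f(\theta)$ and are eventually smaller than it. So they increase strictly at infinitely many steps. At each such step, the value at $r_n\oplus s_n$ exceeds the values at both parents.

Now let $p_k/q_k$ be the convergents of $\theta$ and $\alpha_k$ its partial quotients. For large $k$, consider the branch $B$ given by
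\[
t_0=\frac{p_k}{q_k},\qquad t_n=\frac{np_k+p_{k-1}}{nq_k+q_{k-1}}\quad(n\geq1).
\]
All these slopes lie in the neighbourhood above. They move towards $\theta$ for $1\leq n\leq\alpha_{k+1}$, and away from it, on the other side, for $n>\alpha_{k+1}$. So $u_f(t_n)$ increases strictly in the first range and decreases strictly in the second.

On the other hand, $u_f(t_{n+1})$ lies between $u_f(t_0)$ and $u_f(t_n)$ for $n\geq N_{f,B}$, so the sequence $u_f(t_n)$ is monotone from $N_{f,B}$ on. Hence $N_{f,B}\geq\alpha_{k+1}$.
\end{proof}

The numbers with unbounded partial quotients form a residual set. So (ii) and (iii) together give modular functions $f=j^2-\lambda j$, with real Fourier coefficients, for which $\sup_BN_{f,B}=\infty$.

\begin{thebibliography}{99}

\bibitem{Aigner} M. Aigner, \emph{Markov's theorem and 100 years of the uniqueness conjecture}, Springer, 2013.

\bibitem{Ben} P. Bengoechea, \emph{Cycle integrals of the $j$-function on Markov geodesics}, Comment. Math. Helv. (2022); arXiv:2106.09619.

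\bibitem{BHI1} P. Bengoechea, S. Herrero, \"O. Imamo\u{g}lu, \emph{A Lyapunov exponent attached to modular functions}, arXiv:2503.16343.

\bibitem{BHI2} P. Bengoechea, S. Herrero, \"O. Imamo\u{g}lu, \emph{Real part of cycle integrals and conjectures of Kaneko}, arXiv:2505.14500.

\bibitem{BI19} P. Bengoechea, \"O. Imamo\u{g}lu, \emph{Cycle integrals of modular functions, Markov geodesics and a conjecture of Kaneko}, Algebra Number Theory 13 (2019), 943--962.

\bibitem{BI20} P. Bengoechea, \"O. Imamo\u{g}lu, \emph{Values of modular functions at real quadratics and conjectures of Kaneko}, Math. Ann. 377 (2020), 249--266.

\bibitem{Cohn} H. Cohn, \emph{Approach to Markoff's minimal forms through modular functions}, Ann. of Math. (2) 61 (1955), 1--12.

\bibitem{DIT} W. Duke, \"O. Imamo\u{g}lu, \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. (2) 173 (2011), 947--981.

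\bibitem{Garnett} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{Hines} R. Hines, \emph{An infinite product on the Teichm\"uller space of the once-punctured torus}, arXiv:2001.05557.

\bibitem{Kaneko} M. Kaneko, \emph{Observations on the `values' of the elliptic modular function $j(\tau)$ at real quadratics}, Kyushu J. Math. 63 (2009), 353--364.

\bibitem{McShane} G. McShane, \emph{Simple geodesics and a series constant over Teichm\"uller space}, Invent. Math. 132 (1998), 607--632.

\bibitem{MR} G. McShane, I. Rivin, \emph{A norm on homology of surfaces and counting simple geodesics}, Internat. Math. Res. Notices (1995), 61--69.

\bibitem{Mur1} Y. Murakami, \emph{A continuity of cycle integrals of modular functions}, arXiv:1911.03820.

\bibitem{Mur2} Y. Murakami, \emph{Extended-cycle integrals of modular functions for badly approximable numbers}, arXiv:2110.08452.

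\bibitem{Ransford} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{SS} T. A. Schmidt, M. Sheingorn, \emph{McShane's identity, using elliptic elements}, arXiv:0802.3096.

\bibitem{Springborn} B. Springborn, \emph{The worst approximable rational numbers}, arXiv:2209.15542.

\end{thebibliography}

\end{document}
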